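# The optimal length of fingerprinting codes, with and without feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** A distributor wants to trace $k$ colluders among $m$ users, with error probability $\varepsilon$, using marks from a $q$-ary alphabet. We prove that tracing the whole coalition takes
$$(2+o(1))\,\frac{k^2}{q-1}\,\ln\frac m\varepsilon$$
marks, even if each mark may depend on all earlier pirate output. Here $k\to\infty$, uniformly in $m\ge k$, $\varepsilon\le 1/2$ and $q\le k/\ln^3k$. The same length is optimal for ordinary static codes, which catch one colluder, whenever $m/\varepsilon$ is superpolynomial in $k$. To leading order, this determines the adaptive fingerprinting capacity and the whole trade-off between rate and error exponent, and shows that feedback improves neither. The lower bound comes from a new attack with memory.

We also show that, for every fixed $k$ and $q$, capacity is achievable with tracing time polylogarithmic in $m$. Finally, we prove all three parts of the Huang–Moulin conjecture without regularity assumptions.

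## 1. Introduction

### 1.1 The model

Logarithms are natural. There are $m$ users, and a nonempty set $K$ of at most $k$ of them are pirates. Each of $n$ rounds has three steps.

1. The tracer gives every connected user a symbol from $[q]$.
2. The coalition outputs one of the symbols just received by its connected members.
3. The tracer may accuse users, one at a time. Accused users are disconnected.

The game ends early if all pirates are disconnected. For $q=2$, step 2 is the Boneh–Shaw marking assumption [4]. For general $q$ it is the restricted digit model.

In an *adaptive* scheme, symbols and accusations are arbitrary functions of a secret random key and the past outputs. In a *sequential* scheme, the symbols depend only on the key. In a *static* code, the pirates moreover see all $n$ of their symbols before answering, and accusations come at the end. A scheme is *$\varepsilon$-sound* if, for every coalition and strategy, it accuses an innocent user with probability at most $\varepsilon$.

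We consider the least $n$ for which each of the following succeeds with probability at least $1-\varepsilon$, against every coalition and strategy.

- $n_{\rm all}$: an adaptive scheme accuses exactly $K$.
- $n_{\rm one}$: an adaptive scheme accuses a nonempty subset of $K$.
- $n_{\rm stat}$: a static code accuses a nonempty subset of $K$.

Clearly $n_{\rm one}\le n_{\rm stat}$.

### 1.2 Previous results

**Static codes.** For $q=2$, Tardos [19] constructed codes of length about $100k^2\ln(m/\varepsilon)$. He also proved a lower bound $\Omega(k^2\ln(1/\varepsilon))$ for small $\varepsilon$. The constant 100 was reduced to $\pi^2/2$ (see [14]). Later score functions reach the constant 2 in the large-coalition limit [10, 17, 20].

**Capacity.** For fixed $k$ and $q$, the supremum of the rates $(\ln m)/n$ of static codes with vanishing error is
$$C_{k,q}=\sup_{P_W}\ \min_V\ \tfrac1k\, I(X_1,\dots,X_k;Y\mid W). \tag{1}$$
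Here $W$ is a finitely supported random probability vector on $[q]$, the $X_i$ are independent with law $W$, and $V$ ranges over the legal channels from $(X_i)$ to $Y$. This is due to Moulin [16]; see also Amiri and Tardos [1].

Huang and Moulin [8] showed that this game has a saddle point. For $q=2$ they conjectured that $C_{k,2}\sim1/(2k^2)$, a constant also announced in [1], and that the optimal strategies converge to the arcsine law and the interleaving attack. They later solved the limiting game under a smoothness assumption on the attack [9]. Under the same kind of assumption, Boesten and Škorić [3] obtained $(q-1)/(2k^2)$ for fixed $q$. These converse results concern non-adaptive codes and do not give the dependence on $\varepsilon$.

**Adaptive schemes.** These were introduced by Fiat and Tassa [6], and are also studied as interactive fingerprinting codes [18]. The dynamic Tardos scheme [13] catches all pirates in about $(\pi^2/2)k^2\ln(m/\varepsilon)$ binary rounds. Laarhoven [11] combined it with the better score functions and asked whether it is optimal. He addressed the question within the class of sequential schemes. Differential privacy shows that the quadratic dependence on $k$ is essentially necessary (see [18]). I know of no previous sharp lower bound for adaptive schemes.

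**Tracing time.** The capacity-achieving decoders of [1, 16] search through about $m^k$ coalitions. Score-based decoders take time linear in $m$, or sublinear after polynomial-in-$m$ preprocessing [12], and fall short of $C_{k,q}$ for fixed $k$ [9]. The concatenated codes of [2] trace in time $\mathrm{polylog}(m)$, at rates well below capacity.

### 1.3 New results

Put
$$d=q-1,\qquad L=\ln\frac m\varepsilon,\qquad n^*=\frac{2k^2L}{d}.$$
In Theorems 1 and 2 and in Sections 2 and 3, $k\to\infty$ and all estimates are uniform over
$$2\le q\le k/\ln^3k,\qquad m\ge k,\qquad 0<\varepsilon\le1 .$$
In particular $L\ge\ln k\to\infty$.

**Theorem 1 (optimal length).** *Let $\varepsilon\le1/2$ and $r=(\ln k)/L$. Then*
$$n_{\rm all}=(1+o(1))\,n^*,$$
*and a sequential scheme attains this length. Moreover,*
$$(1-\sqrt r)^2-o(1)\ \le\ \frac{n_{\rm one}}{n^*}\ \le\ \frac{n_{\rm stat}}{n^*}\ \le\ 1-r+o(1).$$
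*Thus $n_{\rm one}\sim n_{\rm stat}\sim n^*$ if and only if $m/\varepsilon$ is superpolynomial in $k$.*

Take $m=e^{Rn}$ and $\varepsilon=e^{-En}$, and let $n\to\infty$ first. The theorem says that the optimal trade-off between rate and error exponent is
$$R+E=(1+o(1))\frac{q-1}{2k^2},$$
for static and adaptive schemes alike. In particular, the adaptive capacity is asymptotic to $(q-1)/(2k^2)$.

For fixed $q$, the constant in the upper bounds was known, and Section 3 supplies a version that is uniform in all parameters. The main contribution is the converse, which holds in a stronger form.

**Theorem 2 (the attack).** *Fix $0<\beta<1$ and $\eta>0$. Against every $\varepsilon$-sound adaptive scheme with $n\le\beta n^*$, some coalition of $(1-o(1))k$ pirates has a strategy with the following property. With probability $1-o(1)$, the number of pirates accused before any false accusation is at most*
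$$k\,(\varepsilon/m)^{(1-\sqrt\beta)^2-\eta}.$$
*The strategy does not depend on the scheme.*

So tracing has a sharp threshold. Shortly before $n^*$ rounds, only a vanishing fraction of the coalition can be caught. Shortly afterwards, all of it can.

The next theorem holds in the restricted digit model and also in the model of [8], where pirates may output any symbol at a position in which they disagree.

**Theorem 3 (fast tracing at capacity).** *Fix $k$, $q$ and $0<R<C_{k,q}$. There are static codes of lengths $n\to\infty$, for $m\ge e^{Rn}$ users, that accuse a nonempty subset of the coalition with probability $1-e^{-\Omega(n)}$ against every attack. Key generation, encoding a user and tracing take time $n^{O(1)}=\mathrm{polylog}(m)$.*

Finally, consider the binary game (1). An attack is a vector $\mathbf p\in[0,1]^{k+1}$ with $p_0=0$ and $p_k=1$. Its payoff at bias $w$ is $I_k(w,\mathbf p)=I(Z;Y)$, where $Z\sim\mathrm{Bin}(k,w)$ and $\Pr(Y=1\mid Z)=p_Z$.

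**Theorem 4 (the Huang–Moulin conjecture).** *For each $k$, let $(\mu_k,\mathbf p^{(k)})$ be any saddle point, with value $V_k=kC_{k,2}$. Then $2kV_k\to1$, $\max_z|p^{(k)}_z-z/k|\to0$, and $\mu_k$ converges weakly to the arcsine law.*

Notation introduced within a later section is local to that section.

## 2. The attack

### 2.1 The idea

This subsection is motivation only. The interleaving attack copies the symbol of a random pirate. It fails against an adaptive tracer, who can first find a group containing just one pirate and then search inside that group at a rate of order $1/k$. The coalition must therefore protect whichever members are being targeted.

Give pirate $i$ a weight $w_i$, and copy him with probability $w_i/S$, where $S=\sum_jw_j$. A round then leaks about $w_i^2c_i/2$ nats about him. The tracer controls the numbers $c_i$, but they satisfy $\sum_iw_ic_i\le d/S$.

Let $w_i^2$ be the unspent fraction of an information budget $L$. Then $S^2$ falls by at most about $d/(2L)$ per round, whatever the tracer does. Since $S^2$ starts at $k^2$, the budgets last for $n^*$ rounds.

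Two changes make this rigorous. Rare symbols are suppressed smoothly. Weights fall in random steps, so that the coalition without $i$ can imitate the weights of the full coalition.

Comparing a coalition with its one-member deletions is the method of Tardos [19]. Rényi divergence accounting and individual budgets are ideas from differential privacy [15, 5].

### 2.2 Definition

We may assume $\eta<(1-\sqrt\beta)^2$. Implied constants depend only on $\beta$ and $\eta$. Set
$$\delta=\frac\eta{20},\qquad s=\beta^{-1/2}-1,\qquad \rho=\frac{s(1+s)}{2\delta(1-\delta)},\qquad J=\lceil4\rho\beta(1+20\delta)L\rceil,\qquad z_0=\frac{\delta^3k}{q}.$$
For $z\ge0$ let
$$g(z)=\ln\left(1+e^{\sqrt{z+z_0}-2\sqrt{z_0}}\right),\qquad \phi(z)=g(z)^2 .$$
The function $\ln(1+e^t)$ lies between $t_+$ and $t_++\ln2$. Its derivative is at most $1$ and at most its value. Since $z_0\ge\delta^3\ln^3k$, it follows for large $k$ that
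$$0<g'(z)\le\frac{\min(1,g(z))}{2\sqrt{z+z_0}},\qquad \phi'\le1,\qquad \phi(z)\ge z-4\sqrt{zz_0},\qquad\phi(1)\le k^{-2}. \tag{2}$$

Each pirate $j$ has a weight $w_j\in\{0,1/J,\dots,1\}$, initially 1. A disconnected pirate's weight becomes 0. If the current symbols are $x_j$, define, for $a\in[q]=\{1,\dots,q\}$,
$$z_a=\sum_{j:\,x_j=a}w_j,\quad S=\sum_az_a,\quad \Phi=\sum_a\phi(z_a),\quad \pi_a=\frac{\phi(z_a)}\Phi,\quad c_a=\frac{1+\delta-\pi_a}{\Phi\,(z_a+z_0)}.$$

**Attack $\mathcal A_h$, for $h\in\{0,1\}$.** If $S<\delta k$, output any legal symbol. Otherwise do the following, with all random choices independent.

1. Output $a$ with probability proportional to $\pi_a\mathbf 1[z_a>h]$.
2. Lower each $w_j$ by $1/J$ with probability $r_j=\rho w_jc_{x_j}$. Let $\xi_j$ be the indicator of this event.

The pirates use $\mathcal A_1$. The attack $\mathcal A_0$ is used for comparison.

Suppose $S\ge\delta k$. Then some $z_a$ exceeds 1, so step 1 is well defined, and its output is legal. By (2) and Cauchy–Schwarz,
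$$\Phi\ge S-4\sqrt{z_0qS}\ge(1-4\delta)S.$$
Hence $c_a=O(d/k^2)$ and $r_j=O(w_jd/k^2)=o(1)$. Also,
$$\sum_jr_j=\rho\sum_az_ac_a\le\rho\,\frac{(1+\delta)q-1}{\Phi}\le(1+8\delta)\frac{\rho d}{S}. \tag{3}$$

Call a round *regular* if $S\ge2\delta k$ at its start. Regular rounds form an initial segment of the game.

### 2.3 One round

**Lemma 5.** *Fix the weights and symbols of a regular round, and a connected pirate $i$. Let $P$ be the law of $(Y,(\xi_j)_j)$ under $\mathcal A_1$. Let $Q$ be its law when $Y$ and $(\xi_j)_{j\ne i}$ are generated by $\mathcal A_0$ without pirate $i$, while $\xi_i$ is independent and has the same law as under $P$. Then $P\ll Q$ and*
$$\mathbb E_P\left[(P/Q)^s\,e^{-\delta w_i\xi_i}\right]\le1+o(d/k^2).$$

*Proof.* If two laws have ratio $P_1/Q_1=1+o(1)$ uniformly, Taylor's theorem gives
$$\mathbb E_{P_1}(P_1/Q_1)^s=1+(1+o(1))\frac{s(1+s)}2\chi^2(P_1\|Q_1). \tag{4}$$
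Write $a=x_i$ and $w=w_i$. Primes on $z,u,\Phi,\pi,c$ denote quantities computed without $i$. The total weight without $i$ is at least $\delta k$. By independence, the expectation is a product of three factors.

*The output.* Let $u=\phi(z_a)$ and $u'=\phi(z_a-w)$. By (2), $u/u'=1+o(1)$ and $\Phi-\Phi'=u-u'\in[0,1]$. Thus $\pi_b/\pi'_b=1+o(1)$ for every $b$. Direct calculation gives
$$\chi^2(\pi\|\pi')=\frac{1-\pi_a}{\Phi}\cdot\frac{(u-u')^2}{u'} .$$
By (2),
$$\frac{(u-u')^2}{u'}=(4+o(1))\big(g(z_a)-g(z_a-w)\big)^2\le(1+o(1))\frac{w^2}{z_a+z_0}.$$
So $\chi^2(\pi\|\pi')\le(1+o(1))w^2c_a$.

If $P(Y=b)>0$, then $z_b>1$. Hence $z_b'>0$ and $Q(Y=b)\ge\pi'_b$. Also
$$P(Y=b)\le\frac{\pi_b}{1-q\phi(1)/\Phi}=\pi_b\big(1+O(d/k^3)\big).$$
By (4), the output factor is therefore at most
$$1+\frac{s(1+s)}2w^2c_a+o(d/k^2). \tag{5}$$

*The other weights.* We have $|\pi_b-\pi_b'|=O(1/k)$, $\Phi/\Phi'=1+O(1/k)$ and $1+\delta-\pi_b\ge\delta$. Therefore
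$$c_b/c_b'=1+O(1/k)\quad(b\ne a),\qquad c_a/c_a'=1+O\big(1/(z_a+z_0)\big).$$
Pirates of weight zero contribute a factor 1. By (4), any other pirate $j\ne i$ with symbol $b$ contributes $1+O(r_j(c_b/c_b'-1)^2)$. The logarithm of the product of these factors is at most
$$O\left(\frac d{k^2}\right)\left(\frac S{k^2}+\frac{z_a}{(z_a+z_0)^2}\right)=o(d/k^2).$$

*The weight of $i$.* Its likelihood ratio is 1. Since $1-e^{-\delta w}\ge\delta(1-\delta)w$,
$$\mathbb Ee^{-\delta w\xi_i}=1-\rho wc_a(1-e^{-\delta w})\le1-\frac{s(1+s)}2w^2c_a.$$
This cancels the main term of (5). ∎

### 2.4 Proof of Theorem 2

Let $\kappa=k-\lceil k/\ln k\rceil$. Choose distinct users $U_1,\dots,U_\kappa$ uniformly at random, independently of the key, and let them run $\mathcal A_1$. Call this experiment $\mathbb P$. By averaging, it suffices to prove the theorem for this random coalition.

**Few pirates are accused in regular rounds.** Let $A_i$ be the event that $U_i$ is accused at the end of a regular round, before any user outside $\{U_1,\dots,U_\kappa\}$ is accused.

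In a second experiment $\mathbb Q_i$, the user $U_i$ is innocent and the other $\kappa-1$ users run $\mathcal A_0$. For bookkeeping we still maintain $w_i$, using the rule of $\mathcal A_1$ computed from all $\kappa$ weights and symbols. This defines regular rounds and $A_i$ under $\mathbb Q_i$, and has no effect on the game.

Given the other pirates, $U_i$ is uniform among $m-\kappa+1\ge m/\ln k$ users and is independent of that game. On $A_i$ he is the first innocent user accused. Soundness gives
$$\mathbb Q_i(A_i)\le\frac{\varepsilon}{m-\kappa+1}\le e^{-L}\ln k=e^{-L+o(L)}. \tag{6}$$

Stop both experiments at the end of the last regular round, or of the round in which $U_i$ is accused if that is earlier. The stopped history consists of the key, the users $U_j$, and the values of $(Y,\xi)$ so far. It determines all symbols, weights and accusations up to that time, and hence determines $A_i$. Its likelihood ratio $\Lambda=d\mathbb P/d\mathbb Q_i$ is the product of the one-round ratios in Lemma 5.

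On every history, $\sum_tw_{i,t}\xi_{i,t}\le\sum_{l=1}^Jl/J=(J+1)/2$. Iterating Lemma 5 therefore gives
$$\ln\mathbb E_{\mathbb P}\Lambda^s\le\frac{\delta(J+1)}2+o(nd/k^2)\le(1+24\delta)\,s(1+s)\beta L+o(L).$$
By Hölder's inequality,
$$\mathbb P(A_i)\le(\mathbb E_{\mathbb P}\Lambda^s)^{1/(1+s)}\,\mathbb Q_i(A_i)^{s/(1+s)}.$$
Now $s\beta-s/(1+s)=-(1-\sqrt\beta)^2$ and $s\beta\le1/4$. Together with (6), this yields
$$\mathbb P(A_i)\le\exp\left(-\big[(1-\sqrt\beta)^2-6\delta-o(1)\big]L\right).$$
Since $6\delta<\eta$, Markov's inequality shows that with probability $1-o(1)$,
$$\sum_i\mathbf 1_{A_i}\le k\,e^{-[(1-\sqrt\beta)^2-\eta]L}\le\delta k. \tag{7}$$

**The weights last.** In a regular round $t$ with starting weight $S_t$, step 2 lowers $S^2$ by at most
$$G_t=\frac{2S_t}J\sum_j\xi_{j,t}.$$
Put $G_t=0$ in other rounds. By (3), the conditional mean of $G_t$ is at most $2(1+8\delta)\rho d/J$. These conditional means sum to at most
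$$\frac{1+8\delta}{1+20\delta}\,k^2\le(1-6\delta)k^2 .$$
The conditional variance of $G_t$ is at most $2k/J$ times its conditional mean. Chebyshev's inequality for the centred martingale gives, with probability $1-O(1/k)$,
$$\sum_tG_t\le(1-5\delta)k^2. \tag{8}$$

**Conclusion.** Suppose (7) and (8) hold. We show by induction that every round begun before the first false accusation is regular. If all earlier rounds were regular, then at most $\delta k$ pirates have been disconnected, by (7). Each disconnection lowers $S^2$ by at most $2k$. So
$$S^2\ge\kappa^2-(1-5\delta)k^2-2\delta k^2\ge2\delta k^2\ge(2\delta k)^2,$$
and the current round is regular. Thus (7) counts every pirate accused before any false accusation. ∎

**The lower bounds in Theorem 1.** A scheme with error at most $\varepsilon$ is $\varepsilon$-sound. For any fixed $\beta<1$ and small $\eta$, the bound in Theorem 2 is $o(k)$, so $n_{\rm all}>\beta n^*$ for large $k$.

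For $n_{\rm one}$, pass to a subsequence on which $r\to r_0\in[0,1]$. If $0<\beta<(1-\sqrt{r_0})^2$, then $(1-\sqrt\beta)^2>r_0$. For small $\eta$ the bound in Theorem 2 is then less than 1, and the scheme fails with probability $1-o(1)$. ∎

## 3. A matching code

We use Tardos's random-bias construction with the Dirichlet$(1/2,\dots,1/2)$ law. Our score behaves like Tardos's score at small biases, and like that of Oosterwijk, Škorić and Doumen [17] elsewhere.

Fix $0<\eta\le1/3$. Implied constants depend only on $\eta$. Put
$$\delta=\frac\eta6,\qquad B=\frac2\eta,\qquad\lambda=\frac{1-\delta}k,\qquad\tau^2=\frac{\delta^3}{4d},\qquad p_0=\left(\frac2{\delta k\tau}\right)^2=O(d/k^2),$$
$$f(p)=\frac1{p+\tau\sqrt p},\qquad\bar f(p)=f(p)\mathbf 1[p\ge p_0],\qquad v(p)=p(1-p)f(p)^2\le\tau^{-2}.$$

Independently in each round, draw a Dirichlet$(1/2,\dots,1/2)$ vector $W$, and draw every user's symbol independently from $W$. If the output is $y$, write $p=W(y)$. A user with symbol $x$ scores
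$$\sigma=\lambda\bar f(p)\big(\mathbf 1[x=y]-p\big)-\tfrac12e^{\delta/2}\lambda^2v(p).$$
We have $\lambda\bar f\le\delta/2$, and $e^u\le1+u+\frac12e^{\delta/2}u^2$ for $u\le\delta/2$. Hence, for fixed $W$ and $y$,
$$\sigma\le1,\qquad\mathbb E_{x\sim W}\,e^\sigma\le1. \tag{9}$$

**Lemma 6.** *Condition on the symbols of $k$ users in one round, and let $y$ be any one of these symbols. For large $k$, the sum $T$ of their scores satisfies*
$$\mathbb E\,e^{-BT/k}\le\exp\left(-B(1-3\delta)\frac d{2k^2}\right).$$

*Proof.* Suppose $y$ occurs $z\ge1$ times. Then $p$ has law $\mathrm{Beta}(z+\frac12,\,k-z+\frac d2)$, and
$$T=\lambda\bar f(p)(z-kp)-\tfrac12e^{\delta/2}k\lambda^2v(p).$$

*The mean.* Put $\nu=k+q/2$ and $\psi=pf=\sqrt p/(\sqrt p+\tau)$. The density $\omega$ of $p$ satisfies
$$(p(1-p)\omega)'=(z+\tfrac12-\nu p)\,\omega,$$
and $f$ satisfies $-pf'=\frac12(f+pf^2)$. Integrate by parts. The boundary terms vanish because $z\ge1$, and we get
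$$\mathbb E[(z-kp)f]=\mathbb E\left[\frac{qp-1}2f-p(1-p)f'\right]=\mathbb E\left[\frac d2\psi+\frac v2\right]. \tag{10}$$

Next we bound the effect of the cutoff. The inequality $\Gamma(a+b)/\Gamma(b)\le(a+b)^a$ gives $\omega(p)\le4(2k)^{z+1/2}p^{z-1/2}$ for $p\le1/2$. Also $f\le1/(\tau\sqrt p)$ and $kp_0=o(1)$. So replacing $f$ by $\bar f$ on the left of (10) loses at most
$$z\,\mathbb E[f;\,p<p_0]\le\frac{4\sqrt{2k}\,(2kp_0)^z}\tau=O(d^{3/2}k^{-1/2})=o(d).$$
Since $(1-\delta)e^{\delta/2}\le1-\delta/2$, we obtain
$$\mathbb ET\ge\lambda\,\mathbb E\left[\frac d2\psi+\frac\delta4v\right]-o(d/k).$$

The bracket is always at least $(1-\delta)d/2$. This is clear if $\psi\ge1-\delta$. Otherwise $p<\tau^2/\delta^2\le1/2$, and
$$v=(1-p)(1-\psi)^2/\tau^2\ge2d/\delta.$$
Thus $\mathbb ET\ge((1-\delta)^2-o(1))\,d/(2k)$.

*The second moment.* We have $\mathbb E[1/p]=(\nu-1)/(z-\frac12)$, $\mathbb Ep=(z+\frac12)/\nu$ and $z^2/(z-\frac12)\le z+1$. Therefore
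$$\mathbb E\frac{(z-kp)^2}p\le(z+1)\left(\nu+\frac{k^2}\nu\right)-2zk\le\frac{q^2}4+2\nu .$$
It follows that $\mathbb ET^2=O\big(d(q^2+k)/k^2+d^2/k^2\big)=o(d)$.

Finally $T\ge-1-o(1)$, so $e^{-BT/k}\le1-BT/k+B^2T^2/k^2$. Taking expectations proves the lemma. ∎

**The upper bounds in Theorem 1.** Let $\ell=L-\ln k$ in the static case and $\ell=L$ in the sequential case. Take
$$n=\left\lceil\frac{2k^2}d(\ell+3\eta L)\right\rceil .$$
Enlarge the coalition to a set $K'$ of exactly $k$ users. Let $T_t$ be their total score in round $t$. This includes scores computed from the undelivered symbols of disconnected members.

In the static case, condition on the codewords of $K'$ and the whole output. The biases are then independent, with the laws used in Lemma 6. In the sequential case, Lemma 6 applies in each round, conditionally on the past, the current symbols of $K'$ and the current output.

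We have $(1-3\delta)(\ell+3\eta L)\ge\ell+2\eta L$. In both cases, Markov's inequality gives
$$\Pr\Big(\text{all $n$ rounds are played and }\sum_tT_t\le k(\ell+\eta L)\Big)\le e^{-B\eta L}=e^{-2L}\le\frac\varepsilon3. \tag{11}$$

*Static decoding.* Give each user the weight $e^{\text{total score}}$, and accuse one user with probability proportional to weight. Outside the event in (11), Jensen's inequality shows that the total weight is at least $ke^{\ell+\eta L}=e^{(1+\eta)L}$. By (9), the expected total weight of innocent users is at most $m$. The error probability is at most $\varepsilon/3+me^{-(1+\eta)L}\le\varepsilon$.

*Sequential decoding.* Accuse a user when his total score reaches $H=L+\ln3$. By (9), the exponential of an innocent user's score is a nonnegative supermartingale. By the maximal inequality, some innocent user is accused with probability at most $me^{-H}=\varepsilon/3$.

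Each member of $K'$ earns at most $H+1$ while connected. Undelivered symbols are independent draws from $W$, even given the output. So the exponential of the total score earned by members of $K'$ after disconnection is also a supermartingale. That total exceeds $L$ with probability at most $e^{-L}\le\varepsilon/3$. Otherwise,
$$\sum_tT_t\le k(H+1)+L<k(L+\eta L).$$
By (11), with probability at least $1-\varepsilon$ no innocent user is accused and the game ends early. Ending early means that every pirate has been accused.

Since $\eta$ is arbitrary, Theorem 1 follows. ∎

## 4. Fast tracing at capacity

We prove Theorem 3 by concatenation, as in [2]. The inner decoder is a variant of the joint decoders of [1, 16]. The difficulty is that the coalition might expose different members in different blocks, which would force a low outer rate. A secret partition of the positions, in the spirit of [4], makes the same pirate visible in almost every block.

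Choose $R<R_1<R_2<R_3<C_{k,q}$. Choose a finitely supported $P_W$, with rational data, such that
$$\min_VI(X_1,\dots,X_k;Y\mid W)>kR_3.$$
Choose $\gamma\in(0,1/4)$ with $R<(1-2\gamma)R_1$. All constants may depend on these choices.

**The outer code.** We use the following known properties of folded Reed–Solomon codes [7]. For fixed $k,\gamma$ and arbitrarily large $N$, there is an efficiently encodable $\mathbb F_2$-linear code $\mathcal C\subseteq\Sigma^N$ of rate at least $1-2\gamma$, with $N\le|\Sigma|\le N^{O(1)}$, such that:

- (a) Any $\lfloor\gamma N\rfloor$ coordinates of a uniform codeword are independent and uniform.
- (b) Given $N$ lists of at most $k$ symbols each, only $N^{O(1)}$ codewords miss at most $\gamma N$ of the lists, and they can be found in time $N^{O(1)}$.

Put $M=|\Sigma|$, $b=\lceil(\ln M)/R_1\rceil=\Theta(\ln N)$, $n=Nb$ and $m=\lceil e^{Rn}\rceil$. Then $m/|\mathcal C|=e^{-\Omega(n)}$ and $2^N=e^{o(n)}$.

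**Encoding.** Identify $\mathcal C$, through its messages, with the field of order $|\mathcal C|$. Identify the users with $m$ field elements. The key consists of:

- a uniform polynomial $H$ of degree at most $k$ over this field;
- independent biases $W_1,\dots,W_n$ with law $P_W$;
- a uniform partition of the $n$ positions into $N$ labelled blocks of size $b$;
- for each block $j$ and each $\sigma\in\Sigma$, a word $x^{j,\sigma}$ on that block, with all symbols drawn independently from the corresponding biases.

On block $j$, user $u$ receives $x^{j,H(u)_j}$. The outer codewords $H(u)$ are uniform and $(k+1)$-wise independent.

**Tracing.** For a joint law $T$ of a bias $W$, an output $Y$ and symbols $(X_i)$, define
$$F_T(A)=\mathbb E_T\ln\frac{T(X_A\mid W,Y)}{\prod_{i\in A}W(X_i)},\qquad F_T(\emptyset)=0 .$$
This is uniformly continuous on the compact set of laws under which all $W(X_i)>0$. For $D\subseteq A$, the difference $F_T(A)-F_T(A\setminus D)$ is the conditional divergence of $X_D$ from $W^{\otimes D}$, given $(W,Y,X_{A\setminus D})$.

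Call a set $A\subseteq\Sigma$ of size at most $k$ *significant* in block $j$ if
$$F_T(A)-F_T(A\setminus D)\ge R_2|D|\quad\text{for all }D\subseteq A,$$
where $T$ is the empirical law, on that block, of the biases, the output and the words $x^{j,\sigma}$ for $\sigma\in A$. Let $\mathcal L_j$ be the union of the significant sets. Replace it by the empty set if it has more than $k$ elements.

Use (b) to find the codewords $c$ that miss at most $3\gamma N/4$ of these lists. Accuse all users $u$ for which $H(u)$ is one of them. These users are found by computing the roots of $H-c$. We may ignore the exponentially unlikely case that $H$ is constant. Since $M^k=N^{O(1)}$, all steps take polynomial time.

**No innocent user is accused.** Call block $j$ *dirty* if some significant set contains a symbol outside $\{H(u)_j:u\in K\}$. Condition on $H$, the biases, the partition, the pirates' words and the output. All other inner words retain their independent laws.

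For a candidate set $A$, let $D$ be its part outside the pirates' symbols. By the method of types, $A$ is significant with probability at most $b^{O(1)}e^{-bR_2|D|}$. There are at most $2^kM^l$ candidates with $|D|=l$, and $M\le e^{bR_1}$. So each block is dirty with probability $e^{-\Omega(b)}$, independently of the others. With probability $1-e^{-\Omega(n)}$, at most $\gamma N/4$ blocks are dirty.

In that event, an accused user's outer codeword misses the pirates' symbols in at most $\gamma N$ blocks. By (b), it lies in a set of $N^{O(1)}$ codewords determined by $(H(u))_{u\in K}$. An innocent user's outer codeword is uniform and independent of this set. So some innocent user's codeword lies in it with probability at most $mN^{O(1)}/|\mathcal C|=e^{-\Omega(n)}$.

**Someone is accused.** Enlarge $K$ to a set $K'$ of exactly $k$ users. The output remains legal for $K'$. Call block $j$ a *collision* if two members of $K'$ have the same outer symbol there. By (a), the probability of more than $\gamma N/4$ collisions is at most
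$$k^22^NM^{-\gamma N/(4k^2)}=e^{-\Omega(n)}.$$

Condition on an $H$ with at most that many collisions, and on the positions, biases and words of the collision blocks. Let $\mathcal I$ be the set of other positions, and let $X_t$ be the $k$ symbols of $K'$ at position $t$. The pairs $(W_t,X_t)$, $t\in\mathcal I$, are i.i.d. and independent of the partition of $\mathcal I$. The pirates see only symbols. Consequently:

- (i) Given all the $X_t$ and the output, the $W_t$, $t\in\mathcal I$, are independent with laws $P_{W\mid X=X_t}$.
- (ii) Given these biases as well, the partition of $\mathcal I$ is uniform.

Let $T$ be the empirical law of $(W,X,Y)$ on $\mathcal I$. Let $V$ be its channel from $X$ to $Y$, extended legally to inputs that do not occur. By Hoeffding's inequality, applied first to the $X_t$ and then using (i), $T$ is within any fixed distance of $P_{WX}V$ with probability $1-e^{-\Omega(n)}$. At that law, $F(K')=I(X;Y\mid W)$. So, by uniform continuity, $F_T(K')\ge kR_3$.

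Choose a minimal nonempty $A\subseteq K'$ with $F_T(A)\ge R_3|A|$. Minimality gives
$$F_T(A)-F_T(A\setminus D)\ge R_3|D|\quad\text{for all }D\subseteq A.$$
Hence there is a constant $\zeta>0$ with the following property. The outer symbols of $A$ form a significant set in every non-collision block whose empirical law is within $\zeta$ of $T$ in each entry.

Suppose more than $\gamma N/4$ non-collision blocks are not that close. Then $\Omega(N)$ of them deviate in the same entry and the same direction, and so does their union. By (ii), the union of any fixed set of $\Omega(N)$ non-collision blocks is a uniform sample of $\Omega(n)$ positions of $\mathcal I$. Hoeffding's inequality for sampling without replacement bounds the total probability by $O(2^N)e^{-\Omega(n)}=e^{-\Omega(n)}$.

Discard the dirty, collision and deviating blocks, at most $3\gamma N/4$ in all. In every remaining block, $\mathcal L_j$ contains $H(u)_j$ for each $u\in A$. So the members of $A$ are accused. ∎

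## 5. Convergence of the saddle point

We prove Theorem 4. Write $w=\sin^2\theta$ with $\theta\in[0,\pi/2]$. The limiting payoff below is the one found in [9]. The new point is to control the exact optimizers, which are not known in advance to be smooth.

**Step 1: test attacks.** Let $\varphi(\theta)$ be smooth and nondecreasing, equal to $0$ near $0$ and to $\pi/2$ near $\pi/2$. Put $p_z=\sin^2\varphi(\theta(z/k))$. We claim that, uniformly in $w\in[0,1]$,
$$2kI_k(w,\mathbf p)\le\varphi'(\theta)^2+o(1). \tag{12}$$

Let $f$ be $\sin\varphi$ or $\cos\varphi$, regarded as a function of $w$. It extends by constants to a smooth nonnegative function on $\mathbb R$. Put $F=f(Z/k)^2$. Then $I_k$ is the sum, over the two choices of $f$, of
$$\mathrm{Ent}\,F=\mathbb E[F\ln F]-\mathbb EF\ln\mathbb EF.$$
For every $c>0$,
$$\mathrm{Ent}\,F\le\mathbb E[F\ln(F/c)-F+c]\le\mathbb E(F-c)^2/c .$$

Fix $\gamma>0$. Where $f(w)\ge\gamma$, take $c=f(w)^2$ in the first bound. Taylor expansion gives
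$$\mathrm{Ent}\,F\le2w(1-w)f'(w)^2/k+O_\gamma(k^{-3/2}).$$

Where $f(w)<\gamma$, nonnegativity gives $f'(w)^2\le2\|f''\|_\infty\gamma$. So $\Delta=f(Z/k)-f(w)$ satisfies
$$\mathbb E\Delta^2=O(\gamma/k+k^{-2}),\qquad \mathbb E\Delta^4=O(\gamma^2/k^2+k^{-4}).$$
The second bound, with $c=f(w)^2+\gamma/k$, yields
$$\mathrm{Ent}\,F\le3\,\mathbb E\left[4\Delta^2+k\Delta^4/\gamma+\gamma/k\right]=O(\gamma/k)+O_\gamma(k^{-2}).$$
Sum over the two choices of $f$ and use $(dw/d\theta)^2=4w(1-w)$. Letting $k\to\infty$ and then $\gamma\to0$ proves (12).

We can make $\sup\varphi'$ arbitrarily close to 1. Hence $\limsup2kV_k\le1$.

**Step 2: the value and the optimal attack.** Now use $\mathbf p=\mathbf p^{(k)}$, so that $I_k(w,\mathbf p)\le V_k=O(1/k)$ for every $w$. Let $G_k(\theta)=\Pr(Y=1)$ and $\xi=(Z-kw)/\sqrt{kw(1-w)}$. Pinsker's inequality and differentiation of the binomial law give
$$\mathrm{Var}(p_Z)\le V_k/2,\qquad\mathrm{Cov}(Y,\xi)=\mathrm{Cov}(p_Z,\xi)=\frac{G_k'(\theta)}{2\sqrt k}. \tag{13}$$
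By Cauchy–Schwarz, the $G_k$ are uniformly Lipschitz. Pass to a subsequence along which $G_k\to G$ uniformly and $2kV_k\to v\le1$. Note that $G(0)=0$ and $G(\pi/2)=1$.

Work on a compact set where $0<G<1$. There, $a_y=\mathbb E[\xi\mid Y=y]$ is $O(k^{-1/2})$, and $\ln\mathbb Ee^{a_y\xi}=(1+o(1))a_y^2/2$. The variational formula for divergence gives
$$D(P_{Z\mid Y=y}\|P_Z)\ge a_y^2-\ln\mathbb Ee^{a_y\xi}=(1-o(1))\,a_y^2/2.$$
Averaging over $y$ and using (13),
$$2kV_k\ge(1-o(1))\frac{(G_k')^2}{4G_k(1-G_k)}=(1-o(1))\left(\frac d{d\theta}\arcsin\sqrt{G_k}\right)^2.$$

So $\arcsin\sqrt G$ is locally $\sqrt v$-Lipschitz wherever $0<G<1$. By continuity it is $\sqrt v$-Lipschitz on all of $[0,\pi/2]$. It rises from $0$ to $\pi/2$, which forces $v=1$ and $G(\theta)=\sin^2\theta$. Every subsequence has a further subsequence with these limits, so they hold along the full sequence.

At $w=z/k$ we have $\Pr(Z=z)=\Omega(k^{-1/2})$. By (13), $|p_z-G_k(\theta(z/k))|=O(k^{-1/4})$. Hence $\max_z|p_z-z/k|\to0$.

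**Step 3: the optimal bias.** Let $\mu$ be a subsequential weak limit of $\mu_k$, in the variable $\theta$. Let $\nu$ be the uniform probability measure on $[0,\pi/2]$. The saddle-point inequality and (12) give $\int(\varphi')^2\,d\mu\ge1$ for every test function $\varphi$. By scaling,
$$\int h^2\,d\mu\ge\left(\int h\,d\nu\right)^2$$
for every smooth $h\ge0$ supported inside $(0,\pi/2)$. Multiplying by cutoffs extends this to every smooth $h\ge0$ on the closed interval.

Take $h=1+t\psi$, with $\psi$ smooth and $|t|$ small. Equality holds at $t=0$, so the two sides have equal derivatives there. That is, $\int\psi\,d\mu=\int\psi\,d\nu$. Thus $\mu=\nu$, which is the arcsine law in the variable $w$. ∎

## 6. What remains open

When $m/\varepsilon$ is polynomial in $k$, Theorem 1 is sharp for catching all pirates, but only brackets the length needed to catch one. For $q\ge3$, its upper bounds require the restricted digit model. In Theorem 3, the exponent of the running time depends on $k$ and on the gap to capacity.
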